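# The McNamara–van Willigenburg composition identity by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and van Willigenburg expressed the skew Schur function of a composition $D\circ_W E$ of skew diagrams in terms of $s_D$. We give a short proof that uses only the Jacobi–Trudi formula and linear algebra. The boundary of $D\circ_W E$ is obtained from two periodic lattice paths by flipping two steps for each row of $D$. Each pair of flips exchanges one vector of a basis, and the identity computes the determinant of this change of basis. The proof treats all four types of composition together, gives the sign explicitly, and does not need the original Hypothesis V.

## 1. Introduction

The main theorem of McNamara and van Willigenburg [MW, Theorem 3.28] is the identity

$$
s_{D\circ_W E}\;(s_{\overline W})^{|\widehat D|}\,(s_{\overline O})^{|\widetilde D|}=\pm\,(s_D\circ_W s_E),
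$$

under five hypotheses I–V on $E$ and $W$. It unifies the constructions of equal skew Schur functions due to Billera, Thomas and van Willigenburg [BTW] and to Reiner, Shaw and van Willigenburg [RSW].

**Previous work.** The proof in [MW] first reduces the four types of composition to two, which requires an alternative description of the composition. It then builds a different outside ribbon decomposition for each remaining type, one of them using empty ribbons and imaginary cells. Finally it applies Sylvester's identity to the resulting Hamel–Goulden determinants [HG]. The authors conjectured that Hypothesis V is unnecessary [MW, Conjecture 3.26].

Yeats [Y] used the Hopf algebra of symmetric functions to prove some of the predicted equalities, with $D$ a rectangle missing a corner. Olson-Harris [OH, Theorem 5.3.9], also by a Hopf-algebraic approach, proved the sufficiency half of [MW, Conjecture 5.7], that is, the resulting equalities of skew Schur functions without Hypothesis V. Our description of that result follows Jin and Li [JL]. We have not compared its proof with ours in detail, and we claim no priority for removing Hypothesis V.

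**What is new.** Our contribution is the proof. We describe the boundary of $D\circ_W E$ by one rule that is valid for all four types (Lemma 3), and deduce the identity by one change of basis. We use no Hamel–Goulden determinants, no ribbon decomposition of $D\circ_W E$, no coproduct, and no result of [MW]. The argument gives the full theorem under Hypotheses I–IV alone, with a formula for the sign.

The idea of pivoting on the copies of $\overline W$ and $\overline O$ comes from [MW]. The change of basis is a form of Bazin's identity, which was applied to Schur functions by Lascoux and Pragacz [LP] and by Kim and Yoo [KY]. Equation (6) uses the standard device for turning all minors of a matrix into maximal minors; see for example [P].

## 2. Definitions and statement

### Diagrams and paths

All intervals consist of integers. The cell $(i,j)$ lies in row $i$ and column $j$, in English notation. Its *content* is $j-i$, and *diagonal* $c$ consists of the cells of content $c$. Put $\delta=(1,1)$. The *slices* of a set $X$ of cells are

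$$X(c)=\{i:(i,i+c)\in X\}.$$

A *skew diagram* is a translate of some $\lambda/\mu$. Equivalently, it is a finite set of cells that is convex in the componentwise order. In particular, an intersection of skew diagrams is a skew diagram.

A *path* is an integer-valued function $P$ on an interval such that $P(c-1)-P(c)\in\{0,1\}$. Its *step* $c$ is *east* if this difference is $0$, and *north* if it is $1$. We write $\langle P,Q\rangle$ for the set of cells with slices $[P(c),Q(c))$.

We use the usual description of a skew diagram by its two boundary paths. The skew diagrams are the sets $\langle P,Q\rangle$, where $P\le Q$ are paths on a finite interval that agree at both ends. The connected components correspond to the maximal intervals on which $P<Q$. In particular:

- Cells of a skew diagram on consecutive diagonals lie in the same component.
- If $X$ is connected, its contents form an interval, $\min X(c)$ and $\max X(c)$ are paths on that interval, and its first and last slices are single points.

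Let $a_1<\dots<a_r$ and $b_1<\dots<b_r$ be the north steps of $P$ and $Q$ respectively. The $i$th row of $\langle P,Q\rangle$ from the bottom has contents $[a_i,b_i)$. The Jacobi–Trudi formula [S, Theorem 7.16.1] reads

$$s_{\langle P,Q\rangle}=\det(h_{b_i-a_j})_{i,j=1}^r,\tag{1}$$

where $h_0=1$ and $h_\ell=0$ for $\ell<0$. A skew Schur function is nonzero, and it is the product of the skew Schur functions of the components.

### The pair $(E,W)$

We recall the definitions of [MW, Section 3]. Let $E$ be a nonempty connected skew diagram. Let $W$ be a connected skew diagram that *lies in the bottom and top* of $E$. This means that $E$ contains translates $W_0$ and $W_1=W_0+\tau$ of $W$ that contain its southwesternmost and northeasternmost cell respectively. We allow $W=\emptyset$, in which case $\tau$ moves the southwesternmost cell of $E$ to the position just east of the northeasternmost cell.

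Put $O=E\setminus(W_0\cup W_1)$ and, for $k\in\mathbb Z$,

$$E_k=E+k\tau,\qquad W_k=W_0+k\tau,\qquad O_k=O+k\tau,\qquad \mathbf E=\bigcup_k E_k .$$

The amalgamated powers of $E$ are $E^{(0)}=W$ and $E^{(\ell)}=E_0\cup\dots\cup E_{\ell-1}$ for $\ell\geq1$. The diagrams $\overline O$ and $\overline W$ are the shapes of

$$
\overline O_k=\{z: z,\,z+\delta\in O_k\},\qquad
\overline W_k=\{z: z,\,z+\delta\in\mathbf E,\text{ and at least one of them is in }W_k\}.
$$

Translate $E$ so that $W_0$ has contents $[1,w]$ and $E$ has contents $[1,n+w]$. Then $\tau$ raises contents by $n$. The hypotheses are:

- **I.** No skew diagram strictly containing $W$ and occupying the same diagonals lies in the bottom and top of $E$.
- **II.** Some diagonal separates $W_0$ from $W_1$. That is, $w<n$.
- **III.** $E\setminus W_0$ and $E\setminus W_1$ are connected skew diagrams.
- **IV.** No cell of any $\overline O_k$ shares an edge with a cell of any $\overline W_l$.

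The set $O$ is the intersection of the two diagrams in III. It agrees with the first on the diagonals $c\le n$ and with the second on the diagonals $c>w$. So $O$ is a nonempty connected skew diagram. We write its interval of contents as

$$[\beta,\;n+\alpha-1],\qquad\text{where } 1\le\alpha,\beta\le w+1\le n.$$

If $W\neq\emptyset$, the southwesternmost cell of $O$ has a neighbour in $W_0$ to its west or to its south, and by convexity not both. Accordingly, $W_0$ is attached *horizontally* or *vertically*. Similarly, $W_1$ is attached horizontally or vertically according as it contains the east or the north neighbour of the northeasternmost cell of $O$. We encode the four types by two numbers $\varepsilon$ and $\eta$. The case $W=\emptyset$ counts as type (a).

| type | $W_0$ attached | $W_1$ attached | $\varepsilon$ | $\eta$ |
|---|---|---|---|---|
| (a) | horizontally | horizontally | 1 | 0 |
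| (b) | vertically | vertically | 0 | 1 |
| (c) | horizontally | vertically | 0 | 0 |
| (d) | vertically | horizontally | 1 | 1 |

Hypothesis V of [MW], which we do not assume, says that in types (a) and (b) at least one of $W_0,W_1$ has just one cell adjacent to $O$.

### The composition

Let $D$ be a nonempty skew diagram, connected as in [MW]. The composition $D\circ_W E$ is a union of translates $E_d$ of $E$, one for each cell $d\in D$, together with some extra copies of $W$ in types (c) and (d).

- **Types (a) and (b).** If $d'$ is the east neighbour of $d$, then $E_{d'}=E_d+\tau$. If $d'$ is the north neighbour of $d$, then $E_{d'}=E_d+\tau-\delta$ in type (a), and $E_{d'}=E_d+\tau+\delta$ in type (b).
- **Types (c) and (d).** Split $D$ into ribbons by repeatedly removing the northwest border of each component in type (c), or the southeast border in type (d). If $d'$ is the east or north neighbour of $d$ on the same ribbon, then $E_{d'}=E_d+\tau$. If it is the north neighbour, add an extra copy of $W$, namely $(E_d\cap E_{d'})+\delta$ in type (c) and $(E_d\cap E_{d'})-\delta$ in type (d). If $d'=d+\delta$, then $E_{d'}=E_d+\delta$.

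These rules determine $D\circ_W E$ up to translation.

Let $D$ occupy $m$ diagonals and have $r$ rows, with contents $[a_1,b_1),\dots,[a_r,b_r)$ from bottom to top. It then has $m+1-r$ columns. Let $\widehat D$ be the set of cells of $D$ whose south neighbour is in $D$, and let $\widetilde D=\{d\in D:d+\delta\in D\}$. Thus

$$|\widehat D|=|D|+r-m-1,\qquad|\widetilde D|=|D|-m.\tag{2}$$

Put $g_\ell=s_{E^{(\ell)}}$ for $\ell\ge0$, and $g_\ell=0$ for $\ell<0$. To define $s_D\circ_W s_E$, write $s_D$ as a polynomial in $h_1,h_2,\dots$, each given degree one. Homogenise it with a new variable $h_0$, and substitute $h_\ell\mapsto g_\ell$.

This polynomial has degree exactly $r$. Indeed, the term $\prod_i h_{b_i-a_i}$ of (1) cannot cancel, because the identity is the only permutation $\pi$ that minimises $\sum_i(b_i-a_{\pi(i)})^2$. Hence

$$s_D\circ_W s_E=\det(g_{b_i-a_j})_{i,j=1}^r.\tag{3}$$

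**Theorem 1.** *Under Hypotheses I–IV, $D\circ_W E$ is a connected skew diagram and*

$$
s_{D\circ_W E}\;(s_{\overline W})^{|\widehat D|}\,(s_{\overline O})^{|\widetilde D|}=(-1)^{\kappa}\,(s_D\circ_W s_E).
$$

*Here $\kappa=0$ in types (a) and (b). In types (c) and (d), $\kappa=\#\{i<j:a_j\le b_i\}$, which depends only on $D$.*

## 3. The boundary of a composition

From now on, put

$$P(c)=\min\mathbf E(c),\qquad Q(c)=\max\mathbf E(c),\qquad \alpha_k=\alpha+kn,\qquad\beta_k=\beta+kn.$$

Thus $O_{k-1}$ ends on diagonal $\alpha_k-1$, and $O_k$ begins on diagonal $\beta_k$.

The *$\alpha$-end* of a nonempty interval is its minimum if $\varepsilon=1$ and its maximum if $\varepsilon=0$. The *$\beta$-end* is its minimum if $\eta=1$ and its maximum if $\eta=0$.

The first lemma translates the hypotheses into statements about $P$ and $Q$.

**Lemma 2.**

1. *The sets $W_k$ and $O_k$ partition $\mathbf E$. The functions $P$ and $Q$ are paths, and $\mathbf E(c)=[P(c),Q(c)]$.*
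2. *Step $\alpha_k$ is an east step of $P$ if $\varepsilon=1$, and a north step of $Q$ if $\varepsilon=0$. Step $\beta_k$ is a north step of $P$ if $\eta=1$, and an east step of $Q$ if $\eta=0$.*
3. *For $kn\le c<\alpha_k$, the slice $O_{k-1}(c)$ consists of just the $\alpha$-end of $\mathbf E(c)$. For $\beta_k\le c\le kn+w+1$, the slice $O_k(c)$ consists of just the $\beta$-end. If $\varepsilon=\eta$, then $\alpha<\beta$.*
4. *The paths $P$ and $Q$ agree at $kn$ and at $kn+w+1$. The region $\langle P,Q\rangle$ equals $\overline W_k$ on the diagonals in $[kn,kn+w+1]$, and equals $\overline O_k$ on those in $[kn+w+1,(k+1)n]$.*

We call the steps in part 2 the *marked steps*.

*Proof.* If $W=\emptyset$, then $\alpha=\beta=1$ and everything follows from the definition of $\tau$. Assume $W\ne\emptyset$. By periodicity we may take $k=0$. Rotation by $180^\circ$ preserves the hypotheses and exchanges the assertions about $O_0$ and $\beta$ with those about $O_{-1}$ and $\alpha$. So we argue only for the former.

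(1) The skew diagram $E_{-1}\cap E_0$ contains $W_0$ and has contents $[1,w]$. It is therefore connected, and it lies in the bottom and top of $E$. By I it equals $W_0$. By II, nonconsecutive $E_k$ share no diagonal. This gives the partition.

For $c\in[1,w]$, the slice $\mathbf E(c)$ is the union of the overlapping intervals $E_{-1}(c)$ and $E_0(c)$. For $c\in[w,n+1]$, it is $E_0(c)$. Pointwise minima and maxima of paths are paths, so the remaining claims follow.

(2) Let $O_0(\beta)=\{i\}$. This cell is not in the convex set $E_{-1}$, so its west and south neighbours are not both in $E_{-1}$. Since $\mathbf E(\beta-1)=E_{-1}(\beta-1)$, this interval does not contain both $i$ and $i+1$.

If $\eta=0$, it contains $i$, so $Q(\beta-1)=i$. As $i\in\mathbf E(\beta)$, we get $Q(\beta)=i$. If $\eta=1$, it contains $i+1$, so $P(\beta-1)=i+1$, and we get $P(\beta)=i$. This proves (2), and also shows that $i$ is the $\beta$-end of $\mathbf E(\beta)$.

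(3) The skew diagram $Z=E\cap(E-\delta)$ contains $\overline O_0$, and its other cells lie in $\overline W_0\cup\overline W_1$. By IV, $\overline O_0$ is a union of components of $Z$.

Let $\beta<c\le w+1$. Diagonal $c-1$ meets both $W_0$ and $O_0$, so it contains a cell of $Z\setminus\overline O_0$. Hence $\overline O_0$ misses diagonal $c$, which means that $O_0(c)$ is a single point. So is $O_0(\beta)$. As diagonal $w+1$ meets only $O_0$, the claim holds there.

For $c\in[1,w]$, it follows that $\mathbf E(c)$ consists of $W_0(c)$ and at most one point from each of $O_{-1}$ and $O_0$. These points are adjacent to $W_0(c)$, because $E_{-1}(c)$ and $E_0(c)$ are intervals. So they are ends of $\mathbf E(c)$.

On $[\beta,w]$, the difference $\min O_0(c)-\min W_0(c)$ never vanishes and changes by at most one at each step. Its sign is therefore constant, and $O_0(c)$ remains the $\beta$-end.

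If $\varepsilon=\eta$, the $\alpha$-end and the $\beta$-end coincide. The disjoint sets $O_{-1}$ and $O_0$ then share no diagonal, so $\alpha\le\beta$. Part (2) excludes equality.

(4) By (3), $\mathbf E(0)$ and $\mathbf E(w+1)$ are single points, and $\overline O_0$ has no cells outside the diagonals $[w+1,n]$. On those diagonals, $\mathbf E$ equals $O_0$. On the diagonals $[1,w]$, every pair $z,z+\delta\in\mathbf E$ meets $W_0$, by the description of $\mathbf E(c)$ just given. Since $\langle P,Q\rangle=\{z:z,z+\delta\in\mathbf E\}$, the claim follows. ∎

Translate $D$ so that its contents are $[0,m-1]$. Put $L=mn+w+1$, and restrict $P$ and $Q$ to $[0,L]$.

To *flip* a step is to change it from east to north or from north to east, keeping the starting point of the path. For subsets $A,B\subseteq[0,m]$ of equal size, flip the marked steps $\alpha_a$ for $a\in A$ and $\beta_b$ for $b\in B$. Call the resulting paths $P'$ and $Q'$, and put $R(A,B)=\langle P',Q'\rangle$.

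**Lemma 3.** *In both of the following cases, $P'\le Q'$ and the two paths agree at $0$ and $L$.*

1. *For $0\le a\le b\le m$, the region $R(\{a\},\{b\})$ consists of one copy of $E^{(b-a)}$ and $m-(b-a)$ copies each of $\overline W$ and $\overline O$, separated from one another by empty diagonals.*
2. *Up to translation, $R(\{a_1,\dots,a_r\},\{b_1,\dots,b_r\})=D\circ_W E$. This diagram is connected.*

*Proof.* Define the intervals

$$
\begin{aligned}
I(x,y)&=\big[\,\varepsilon x-\eta y,\ \ (\varepsilon-1)x+(1-\eta)y\,\big),\\
T_c(x,y)&=\big[\,P(c)+\varepsilon x-\eta y,\ \ Q(c)+(\varepsilon-1)x+(1-\eta)y\,\big).
\end{aligned}
$$

In types (a), (b), (c), (d), the interval $I(x,y)$ is respectively

$$[x,y),\qquad[-y,-x),\qquad[0,y-x),\qquad[x-y,0).$$

For $x<y$, the interval $T_c(x,y)$ is the sumset $\mathbf E(c)+I(x,y)$. Both $I$ and $T_c$ obey the following rule:

$$\text{raising $x$ by one deletes the $\alpha$-end; lowering $y$ by one deletes the $\beta$-end.}\tag{4}$$

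Let $p$ and $q$ be the paths on $[-1,m]$ that start at the value $0$ and have north steps $A$ and $B$ respectively. Put

$$\tilde p(c)=p\big(\lfloor (c-\alpha)/n\rfloor\big),\qquad \tilde q(c)=q\big(\lfloor (c-\beta)/n\rfloor\big).$$

Then $\tilde p$ drops by one exactly at the steps $\alpha_a$ with $a\in A$, and $\tilde q$ exactly at the steps $\beta_b$ with $b\in B$. By Lemma 2(2),

$$P'=P+\varepsilon\tilde p-\eta\tilde q,\qquad Q'=Q+(\varepsilon-1)\tilde p+(1-\eta)\tilde q.$$

These paths agree at $0$ and $L$, and

$$R(A,B)(c)=T_c(\tilde p(c),\tilde q(c)).\tag{5}$$

We now identify these slices. Each will be nonempty or have $\tilde p(c)=\tilde q(c)$, which gives $P'\le Q'$.

(1) For $c\le an$, the slice is $T_c(0,0)=[P(c),Q(c))$. For $c\ge bn+w+1$, it is $T_c(-1,-1)$, which is $[P(c),Q(c))$ shifted by a constant. By Lemma 2(4), these two ranges give the stated copies of $\overline W$ and $\overline O$ and the empty diagonals.

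Between these ranges, start from $T_c(-1,0)=\mathbf E(c)-\varepsilon$. By (4), we must delete the $\alpha$-end if $c<\alpha_a$ and the $\beta$-end if $c\ge\beta_b$. By Lemma 2(3), this deletes exactly the cells coming from $O_{a-1}$ and $O_b$. What remains is a translate of $W_a\cup O_a\cup\dots\cup O_{b-1}\cup W_b$, which is a copy of $E^{(b-a)}$.

(2) After a translation along the diagonals, $D=\langle p,q\rangle$. Write $F=D\circ_W E$. For the cell $d\in D$ in row $i$ and of content $k$, take $E_d=E_k+t\delta$, where

$$t=i,\qquad -1-i,\qquad i-p(k),\qquad i-q(k)$$

in types (a), (b), (c), (d) respectively. These positions obey the defining rules, since $i-p(k)$ is constant along the ribbons in type (c), and $i-q(k)$ is constant along them in type (d). As $d$ runs through diagonal $k$ of $D$, the shift $t$ runs through

$$I_k=I(p(k),q(k)).$$

Note that $I_{-1}=I_m=\emptyset$.

We claim that, for $0\le k\le m$, the construction places a copy of $W$ at $W_k+t\delta$ exactly for $t$ in

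$$J_k=I(p(k),q(k-1)).$$

By (4), $I_{k-1}$ is $J_k$, with its $\alpha$-end deleted if step $k$ of $p$ is north. Likewise $I_k$ is $J_k$, with its $\beta$-end deleted if step $k$ of $q$ is north. The copies of $E$ supply the nonempty set of shifts $I_{k-1}\cup I_k$. This is all of $J_k$ unless both steps are north and the type is (c) or (d).

In type (c), the ribbons run parallel to $p$. So extra copies of $W_k$ occur only if step $k$ of $p$ is north, and their shifts are then $(I_{k-1}\cap I_k)+1$. These lie in $J_k$, because $I_{k-1}$ omits $\max J_k$. If both steps are north, they include the missing shift $\max J_k$. Type (d) is the same, with $q$, the shifts $(I_{k-1}\cap I_k)-1$, and $\min J_k$. This proves the claim, and therefore

$$F=\bigcup_{k=0}^{m-1}(O_k+I_k\delta)\ \cup\ \bigcup_{k=0}^{m}(W_k+J_k\delta).$$

It remains to compare the slices of $F$ with (5) for $c\in[0,L]$.

Suppose first that $kn+w<c\le(k+1)n$. Only $O_k$ meets diagonal $c$, so $F(c)=\mathbf E(c)+I_k=T_c(p(k),q(k))$. This agrees with (5). It includes $c=0$ and $c=L$, where both sides are empty.

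Suppose next that $kn<c\le kn+w$. Since $I_{k-1},I_k\subseteq J_k$,

$$W_k(c)+J_k\ \subseteq\ F(c)\ \subseteq\ \mathbf E(c)+J_k=T_c(p(k),q(k-1)).$$

By Lemma 2(3), the left side lacks only the $\alpha$-end of the right side, when $c<\alpha_k$, and its $\beta$-end, when $c\ge\beta_k$. If both inequalities hold, these are opposite ends. An end of a sum of two intervals arises only as the sum of their corresponding ends. Hence:

- If $c<\alpha_k$, the $\alpha$-end is in $F(c)$ exactly when $I_{k-1}$ contains the $\alpha$-end of $J_k$, that is, when $p(k-1)=p(k)$.
- If $c\ge\beta_k$, the $\beta$-end is in $F(c)$ exactly when $I_k$ contains the $\beta$-end of $J_k$, that is, when $q(k)=q(k-1)$.

By (4), we therefore obtain $F(c)$ from $T_c(p(k),q(k-1))$ by replacing $p(k)$ with $p(k-1)$ if $c<\alpha_k$, and $q(k-1)$ with $q(k)$ if $c\ge\beta_k$. This is (5).

All slices with $0<c<L$ are nonempty, so $F$ is connected. ∎

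## 4. Proof of Theorem 1

Let $K$ be the field of fractions of the ring of symmetric functions, and let $\mathbf e_1,\dots,\mathbf e_L$ be the standard basis of $K^L$. Consider the $2L$ labelled row vectors

$$\mathbf x_c=(h_{c-1},h_{c-2},\dots,h_{c-L}),\qquad \mathbf y_c=(-1)^{L-c}\mathbf e_c\qquad(1\le c\le L),$$

in the order $\mathbf x_1,\dots,\mathbf x_L,\mathbf y_L,\dots,\mathbf y_1$.

Let $P'\le Q'$ be paths on $[0,L]$ that agree at both ends. Let $S(P',Q')$ be the list, in the above order, of the $\mathbf x_c$ with $c$ a north step of $Q'$ and the $\mathbf y_c$ with $c$ an east step of $P'$. It has $L$ members, and

$$\det S(P',Q')=s_{\langle P',Q'\rangle}.\tag{6}$$

To see this, expand along the rows $\mathbf y_c$, starting from the last. Each cofactor sign cancels the sign in $\mathbf y_c$, and the determinant that remains is (1).

Put $S=S(P,Q)$. By Lemma 2(4),

$$\det S=(s_{\overline W})^{m+1}(s_{\overline O})^m\ne0,\tag{7}$$

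so $S$ is a basis of $K^L$. By Lemma 2(2), flipping the marked step $\alpha_a$ removes a vector $\mathbf u_a$ from $S$, and flipping $\beta_b$ inserts a vector $\mathbf v_b$, where

$$
\mathbf u_a=\begin{cases}\mathbf x_{\alpha_a}&\text{if }\varepsilon=0,\\ \mathbf y_{\alpha_a}&\text{if }\varepsilon=1,\end{cases}
\qquad
\mathbf v_b=\begin{cases}\mathbf x_{\beta_b}&\text{if }\eta=0,\\ \mathbf y_{\beta_b}&\text{if }\eta=1.\end{cases}
$$

For $a,b\in[0,m]$, let $\xi(a,b)$ be the coefficient of $\mathbf u_a$ when $\mathbf v_b$ is expanded in the basis $S$.

**One exchange.** Suppose $a\le b$. Replacing $\mathbf u_a$ by $\mathbf v_b$ in place multiplies $\det S$ by $\xi(a,b)$. Sorting the new list multiplies it by $(-1)^\nu$, where $\nu$ is the number of members of $S$ strictly between $\mathbf u_a$ and $\mathbf v_b$.

Which of these two vectors comes first depends only on the type. In types (c) and (d) this is because $\alpha_a<\beta_b$. Let $\rho(\mathbf z)$ count the members of $S$ before $\mathbf z$. Then $\nu$ is either always $\rho(\mathbf v_b)-\rho(\mathbf u_a)-1$ or always $\rho(\mathbf u_a)-\rho(\mathbf v_b)$. So $(-1)^\nu=\sigma_a\sigma'_b$, where the sign $\sigma_a$ depends only on $a$ and the sign $\sigma'_b$ only on $b$.

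Lemma 3(1), (6) and (7) now give

$$\sigma_a\sigma'_b\,\xi(a,b)=\frac{g_{b-a}}{(s_{\overline W})^{b-a+1}(s_{\overline O})^{b-a}}.\tag{8}$$

Equation (8) also holds for $a>b$, where both sides vanish. Indeed, $P$ and $Q$ agree at $0$ and at $an$, so $S$ has exactly $an$ members $\mathbf x_c$ or $\mathbf y_c$ with $c\le an$. They are independent and lie in the span of $\mathbf e_1,\dots,\mathbf e_{an}$, so they span it. That span contains $\mathbf v_b$, since $\beta_b\le an$. But $\mathbf u_a$ is not one of these members, since $\alpha_a>an$. Thus $\xi(a,b)=0$.

**All the exchanges.** Replace $\mathbf u_{a_j}$ by $\mathbf v_{b_j}$ in place, for $j=1,\dots,r$. The other basis vectors are unchanged, so this multiplies $\det S$ by $\det(\xi(a_j,b_i))_{i,j=1}^r$. By Lemma 3(2) and (6), the new list has determinant $s_{D\circ_W E}$ once it is sorted.

To find the sign of the sorting, make the exchanges in the order $j=1,\dots,r$, sorting after each one. Exchange $j$ contributes $\sigma_{a_j}\sigma'_{b_j}$, times a factor $-1$ for each earlier $\mathbf u_{a_i}$ or $\mathbf v_{b_i}$ that lies between $\mathbf u_{a_j}$ and $\mathbf v_{b_j}$. For $i<j$ we have $\alpha_{a_i}<\alpha_{a_j}$ and $\beta_{b_i}<\beta_{b_j}$. Therefore:

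- In types (a) and (b), one of $\mathbf u_{a_j},\mathbf v_{b_j}$ is an $\mathbf x$ and the other is a $\mathbf y$. No earlier vector lies between them.
- In types (c) and (d), the exchanged vectors are all $\mathbf x$'s or all $\mathbf y$'s. Then $\mathbf u_{a_i}$ never lies between them, and $\mathbf v_{b_i}$ does exactly when $\alpha_{a_j}<\beta_{b_i}$. Since $1\le\alpha<\beta\le n$, this means $a_j\le b_i$.

The total sign is thus $(-1)^\kappa\prod_j\sigma_{a_j}\sigma'_{b_j}$. Apply (8), take the denominators out of the rows and columns, and use $\sum_i(b_i-a_i)=|D|$. We get

$$
\frac{s_{D\circ_W E}}{\det S}
=(-1)^\kappa\det\big(\sigma_{a_j}\sigma'_{b_i}\,\xi(a_j,b_i)\big)
=(-1)^\kappa\,\frac{\det(g_{b_i-a_j})}{(s_{\overline W})^{|D|+r}\,(s_{\overline O})^{|D|}}.
$$

By (7), (2) and (3), this is Theorem 1. ∎

## 5. An example and the skew-equivalences

Take $E=(4,4,2,2)/(2,1)$, $W=(1,1)$ and $D=(2,1)$. This is the example in [MW, Section 5.1] where Hypothesis V fails and the method of [MW] does not apply. It has type (a), with $n=5$, $w=2$, $\alpha=\beta=2$, $\overline W=(2)$ and $\overline O=\emptyset$. The rows of $D$ give $A=\{0,1\}$ and $B=\{1,3\}$.

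Below, `N` and `E` denote north and east steps, and the marked steps are in lower case.

```
P  = NeENE NeENE NeENE NeE        Q  = EeNNE EeNNE EeNNE EeN
P' = NnENE NnENE NeENE NeE        Q' = EeNNE EnNNE EeNNE EnN
```

The flipped paths bound $D\circ_W E=(9,9,7,7,4,4,4,2,2)/(7,6,4,3,2,2,1)$. Theorem 1 says that $s_{D\circ_W E}\,h_2=g_1g_2-g_0g_3$.

The equalities of skew Schur functions in [MW, Theorem 3.31] follow at once. Write $X\sim Y$ if $s_X=s_Y$, and let $X^*$ be the rotation of $X$ by $180^\circ$. Recall that $X^*\sim X$ [S, Exercise 7.56(a)].

**Corollary 4.** *Under Hypotheses I–IV, if $D\sim D'$ are nonempty connected skew diagrams, then*

$$D'\circ_W E\ \sim\ D\circ_W E\ \sim\ D\circ_{W^*}E^*.$$

*Proof.* The function $s_D$ determines $|D|$. It determines the number of rows, which is its degree as a polynomial in the $h_\ell$. It also determines the number of columns, because the involution $\omega$ sends $s_D$ to the skew Schur function of the transpose. So it determines the exponents (2).

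Rotating $E$ and $W$ rotates each of $E^{(\ell)}$, $\overline W$ and $\overline O$, and so preserves their skew Schur functions.

By Theorem 1, the skew Schur functions of the three compositions therefore agree up to sign. They are nonzero and have nonnegative coefficients, so they are equal. ∎

Iterating Corollary 4 gives the sufficiency half of [MW, Conjecture 5.7], which recovers the result of Olson-Harris. We do not address the necessity half, or the further assertion of [MW, Conjecture 3.26] that Hypothesis IV cannot be dropped.
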